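\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,fullpage}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\U}{\mathcal U}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}

\begin{document}

\title[One inequality and the Kashiwara--Vergne list]{One Casimir inequality and the Kashiwara--Vergne list, classical and quantized}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Jakobsen which decomposes the Fock representations of $u(n,n)$ and of its quantized enveloping algebra and determines the missing $\fk$-types of the summands. It rests on the fact that, in a tensor product of two irreducible $\gl_r$-modules, the Casimir operator is largest on the Cartan component. One application gives the Kashiwara--Vergne list with its multiplicities. A second shows that at most one $\fk$-type is needed to generate the maximal submodule of each generalized Verma module involved, and identifies it. The quantized statements, for all $q$ which are not roots of unity, follow by comparing characters. We include a short proof that the determinantal and $q$-determinantal ideals are completely prime.
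\end{abstract}

\maketitle

\section{Introduction}

Let $(x_{ik})$ be an $m\times r$ matrix and $(y_{jk})$ an $n\times r$ matrix of variables, and put
\[
w_{ij}=\sum_k x_{ik}y_{jk},\quad
\Delta_{ij}=\sum_k\partial_{x_{ik}}\partial_{y_{jk}},\quad
X_{kl}=\sum_i x_{ik}\partial_{x_{il}},\quad
Y_{kl}=\sum_j y_{jk}\partial_{y_{jl}}.
\]
Summing one expression in two different orders gives
\begin{equation}\label{basic}
\sum_{i,j}w_{ij}\Delta_{ij}=\sum_{k,l}X_{kl}Y_{kl}.
\end{equation}
The kernel of the left side consists of the pluri-harmonic polynomials. The right side is a combination of Casimir operators of $\gl_r$.

Take $r=1$ as an illustration. The right side is then the degree in $x$ times the degree in $y$, so a bihomogeneous pluri-harmonic polynomial depends on $x$ alone or on $y$ alone. These polynomials generate the ladder representations of $u(m,n)$. In the one generated by the constants, the relation $w_{11}w_{22}=w_{12}w_{21}$ accounts for a missing $\fk$-type of order two.

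For general $r$, the polynomials were decomposed under $u(m,n)$ by Kashiwara and Vergne \cite{KV}. Howe \cite{Ho} derived the duality from the first fundamental theorem of invariant theory. The unitary highest weight modules were classified in \cite{EHW,J83}, and more simply in \cite{PPST}. That the maximal submodule of the corresponding generalized Verma module has a single highest weight generator is a theorem of Davidson, Enright and Stanke \cite{DES}; see also \cite{EJ}. Jakobsen \cite{J} reconstructed the list for $m=n$ and determined the missing $\fk$-types, using the Bernstein--Gelfand--Gelfand theorem, tensor products of highest weight modules, and \cite{DES,EJ}. He then quantized the result, starting from Hayashi's oscillators \cite{Ha} and constructing a commuting action of $\U_q(\gl_r)$.

We prove these results as follows. Throughout, $m,n,r\geq1$, and \emph{either $q=1$ or $q\in\C^*$ is not a root of unity}. Let $\fk=\gl_m\oplus\gl_n\subset\gl_{m+n}$. A \emph{pair} $(\alpha,\beta)$ consists of partitions with lengths $\ell(\alpha)\leq m$ and $\ell(\beta)\leq n$. It has the weight
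\[
\Lambda(\alpha,\beta)=(-r-\alpha_m,\dots,-r-\alpha_1;\ \beta_1,\dots,\beta_n).
\]
We write $V(\alpha,\beta)$, $M(\alpha,\beta)$ and $L(\alpha,\beta)$ for the $\fk$-type, the generalized Verma module and the irreducible module of this highest weight, quantized if $q\neq1$. A pair $(a,b)$ is \emph{admissible} if $\ell(a)+\ell(b)\leq r$. Let $R_\xi$ be the irreducible $\gl_r$-module of highest weight $\xi$. If $\ell(\alpha),\ell(\beta)\leq r$, the highest weight of $R_\alpha\otimes R_\beta^*$ is
\[
[\alpha,\beta]=(\alpha_1-\beta_r,\ \alpha_2-\beta_{r-1},\ \dots,\ \alpha_r-\beta_1).
\]
An admissible pair $(a,b)$ can be read off from the positive and negative entries of $[a,b]$. We set $R_\alpha=0$ if $\ell(\alpha)>r$. Finally, $\F^{(q)}$ is the Fock space of $(m+n)r$ oscillators (\S\ref{s-cl}, \S\ref{s-q}).

\begin{Thm}\label{main}
\textup{(1)} There is a decomposition
\[
\F^{(q)}\cong\bigoplus_{(a,b)\ \mathrm{admissible}}L(a,b)^{\oplus\dim R_{[a,b]}}.
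\]
The summands are unitarizable if $q>0$. Their $\fk$-types have the multiplicities
\begin{equation}\label{types}
[L(a,b):V(\alpha,\beta)]=[R_\alpha\otimes R_\beta^*:R_{[a,b]}],
\end{equation}
and they have no other $\fk$-types.

\textup{(2)} Let $(a,b)$ be admissible and put $s=r+1-\ell(a)-\ell(b)$. Let $a^+=(a,1^s)$ and $b^+=(b,1^s)$ be obtained by appending $s$ parts equal to $1$. If $\ell(a^+)>m$ or $\ell(b^+)>n$, then $L(a,b)=M(a,b)$. Otherwise $V(a^+,b^+)$ occurs exactly once in $M(a,b)$, in order $s$. It is missing from $L(a,b)$, and there is an exact sequence
\[
M(a^+,b^+)\longrightarrow M(a,b)\longrightarrow L(a,b)\longrightarrow0.
\]
\end{Thm}

\begin{Thm}\label{prime}
The quotient of the algebra of $m\times n$ quantum matrices by the ideal generated by the quantum minors of size $r+1$ has no zero divisors. For $q=1$ this is the statement for ordinary minors.
\end{Thm}

For $m=n$, Theorem~\ref{main} contains the main theorem of \cite[\S4.6]{J}, the multiplicity theorem of \cite[\S4.8]{J}, and the quantized list of \cite[\S6]{J}; Remark~\ref{dict} translates the notation. Our inputs are the formulas of Cauchy and Pieri and the general facts recalled in \S\ref{s-env} and \S\ref{s-prime}. We do not use the fundamental theorems of invariant theory, the BGG theorem, any classification of unitary modules, or \cite{DES,EJ}. The commuting action of $\U_q(\gl_r)$ is not needed either, and we do not reconstruct it.

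Several of the ideas have a history. The correspondence of Casimir operators in a dual pair is well known \cite{It}, and the positivity of \eqref{basic} is an instance of Parthasarathy's inequality as used in \cite{EHW,PPST}. Locating generators by their Casimir eigenvalue goes back to Kostant \cite{Ko}. For $q=1$, part (2) also follows from Enright's homology formula \cite{En}. That formula has been reproved in \cite{CKW,HLT} using Howe duality and modules of infinite rank algebras, and the resolutions are obtained geometrically in \cite{SSW}. What we add is that the single estimate of Lemma~\ref{key}, with its case of equality, proves both the duality and part (2). For an indeterminate $q$, Kwon and Lee \cite{KL} obtain the quantized decomposition from the classical limit. We use instead the expansion in Verma characters familiar from \cite[Ch.~9]{Kac}, which also covers special values of $q$. Theorem~\ref{prime} is classical for $q=1$ and is due to Goodearl and Lenagan \cite{GL} in the quantum case, where they allow all $q\ne 0$. Our proof combines the description of the ideals in \cite{DEP} with a standard reduction to highest weight vectors, cf.\ \cite[\S9.1]{Jo}.

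The preliminaries are in \S\ref{s-env}, the inequality is in \S\ref{s-cl}, and its two applications are in \S\ref{s-list}. The $q$-oscillators and Theorem~\ref{prime} are treated in \S\ref{s-q}, and \S\ref{s-dec} completes the quantized case.

\section{The enveloping algebras, quantized or not}\label{s-env}

Let $N=m+n$ and $\U=\U_q(\gl_N)$, the ordinary enveloping algebra if $q=1$. It is generated by its Cartan part and by $E_p,F_p$ for $1\leq p<N$. The subalgebra $\U(\fk)$ is obtained by omitting $E_m$ and $F_m$. With $K_p=q^{\varepsilon_p-\varepsilon_{p+1}}$, the coproduct is
\[
E_p\mapsto E_p\otimes1+K_p\otimes E_p,\qquad F_p\mapsto F_p\otimes K_p^{-1}+1\otimes F_p .
\]
All modules are weight modules with weights in $\Z^N$. Call weights $\mu$ and $\nu$ \emph{linked} if $(\mu_p-p)_p$ is a permutation of $(\nu_p-p)_p$. We use three standard facts. For $q\neq1$ see \cite[Chs.~5, 6, 8]{Jan}; explicit central elements for (C) are given in \cite{JLM}.

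\begin{itemize}
\item[(A)] Finite-dimensional $\U(\fk)$-modules are semisimple, and the irreducible ones, $V(\mu)$, have the classical characters. Tensor products therefore decompose by the classical rules.
\item[(B)] The generalized Verma module $M(\mu)$, induced from $V(\mu)$ with $E_m$ acting as zero, has the classical character $\ch V(\mu)\cdot\ch S(\C^{m*}\otimes\C^n)$.
\item[(C)] The center of $\U$ acts on $M(\mu)$ by scalars. These scalars agree for $\mu$ and $\nu$ if and only if $\mu$ and $\nu$ are linked.
\end{itemize}

Give the weight $\mu$ the degree $\sum_{p>m}\mu_p-\sum_{p\leq m}(\mu_p+r)$. Then $V(\alpha,\beta)$ has degree $|\alpha|+|\beta|$, while $F_m$ raises degrees by $2$ and $E_m$ lowers them by $2$. The \emph{order} of a $\fk$-type in $M(\mu)$ is half the amount by which its degree exceeds that of $\mu$. From now on, the degrees in a $\U$-module are assumed to be bounded below, with finite-dimensional homogeneous parts. The \emph{bottom} of a nonzero module $Z$ is its part of lowest degree. It is killed by $E_m$, so each $V(\mu)$ in it is the image of the bottom of $M(\mu)$ under a homomorphism $M(\mu)\to Z$.

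\begin{Lem}\label{blocks}
Every module $Z$ is a direct sum of submodules $Z[O]$, indexed by linkage classes $O$, such that $\mu\in O$ whenever $V(\mu)$ lies in the bottom of a subquotient of $Z[O]$. The character of $Z[O]$ is determined by that of $Z$, by a rule independent of $q$.
\end{Lem}

\begin{proof}
Take for $Z[O]$ the generalized eigenspaces of the center. The first claim follows from (C). Next, there is a map to $Z[O]$ from a finite sum of modules $M(\mu)$, $\mu\in O$, which is bijective on bottoms. Its kernel and cokernel belong to the same class $O$ and begin in higher degrees. Iterating, we write $\ch Z[O]$ as an integral combination of the $\ch M(\mu)$ with $\mu\in O$. By triangularity in the degree, $\ch Z$ has only one expansion $\sum n_\mu\ch M(\mu)$. Hence $\ch Z[O]=\sum_{\mu\in O}n_\mu\ch M(\mu)$, and (B) completes the proof.
\end{proof}

Let $\fp=\ad\U(\fk)(F_mK_m)\subset\U$. The element $F_mK_m$ is killed by $\ad E_p$ for $p\neq m$, and the Serre relations say that it generates a finite-dimensional module. Thus $\fp\cong V(\varepsilon_{m+1}-\varepsilon_m)$. For $q=1$ it is the usual $\fp^-$. The action map $\fp\otimes Z\to Z$ is $\U(\fk)$-linear, and its image is $\fp Z=\U(\fk)F_mZ$.

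\begin{Lem}\label{gens}
A module $Z$ is generated by any $\U(\fk)$-complement of $\fp Z$. If $Z=Z[O]$ and $V(\mu)$ occurs in $Z/\fp Z$, then $\mu\in O$.
\end{Lem}

\begin{proof}
The first claim follows by induction on the degree. Let $Z'$ be the submodule generated by the elements of degree less than $d$. It is obtained from them by applying the $F_p$ only, so $Z'_d\subset\fp Z$. Hence $(Z/\fp Z)_d$, if nonzero, is a quotient of the bottom of $Z/Z'$.
\end{proof}

For a partition or a dominant weight of $\gl_r$, put
\[
c(\lambda)=\sum_i\lambda_i(\lambda_i+r+1-2i).
\]
For dominant weights this is $(\lambda,\lambda+2\rho_r)$, the eigenvalue of the Casimir operator on $R_\lambda$ and on $R_\lambda^*$.

\begin{Lem}\label{link}
Pairs $(\alpha,\beta)$ with linked weights have the same value of $c(\alpha)+c(\beta)$. Distinct admissible pairs are never linked.
\end{Lem}

\begin{proof}
The numbers $p-m-\Lambda(\alpha,\beta)_p$ form the multiset
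\[
S(\alpha,\beta)=\{\alpha_i+r+1-i\}_{i\leq m}\sqcup\{j-\beta_j\}_{j\leq n}.
\]
The sum of $u(u-r-1)$ over $u\in S(\alpha,\beta)$ is $c(\alpha)+c(\beta)$ plus a constant. If $(a,b)$ is admissible and $\xi=[a,b]$, then, as formal differences of multisets,
\[
S(a,b)-S(\emptyset,\emptyset)=\{\xi_k+r+1-k\}_{k\leq r}-\{r+1-k\}_{k\leq r}.
\]
So $S(a,b)$ determines $\xi$, and hence $(a,b)$.
\end{proof}

\section{The classical harmonic representation}\label{s-cl}

\subsection{The operators}
Let $\F=\F^{(1)}=\C[x,y]$, with the inner product in which each variable is adjoint to its derivative. Write $i'=m+1-i$ and $j''=m+j$. The matrix units of $\gl_N$ act by
\[
e_{i'h'}=-\sum_kx_{hk}\partial_{x_{ik}}-r\delta_{ih},\quad
e_{j''l''}=\sum_ky_{jk}\partial_{y_{lk}},\quad
e_{j''i'}=w_{ij},\quad e_{i'j''}=-\Delta_{ij}.
\]
These are the usual operators $\sum_kz_{pk}\partial_{z_{p'k}}$ after the substitution $z_{i'k}=-\partial_{x_{ik}}$, $\partial_{z_{i'k}}=x_{ik}$, $z_{j''k}=y_{jk}$. The representation is unitary for $u(m,n)$, and $\Delta_{ij}=w_{ij}^*$. It commutes with the action of $\gl_r$ by $G_{kl}=X_{kl}-Y_{lk}$. Cauchy's formula, applied to $\C[x]$ and to $\C[y]$, gives
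\begin{equation}\label{cauchy}
\F=\bigoplus_{(\alpha,\beta)}V(\alpha,\beta)\otimes R_\alpha\otimes R_\beta^*
\end{equation}
under $\fk\oplus\gl_r$, where the $X_{kl}$ act on $R_\alpha$ and the $-Y_{lk}$ on $R_\beta^*$. By \eqref{basic},
\[
2\sum w_{ij}\Delta_{ij}=\sum X_{kl}X_{lk}+\sum Y_{kl}Y_{lk}-\sum G_{kl}G_{lk}.
\]
Hence, if $f$ is of type $V(\alpha,\beta)$ under $\fk$ and of type $R_\xi$ under $\gl_r$, then
\begin{equation}\label{norm}
\sum_{i,j}\|\Delta_{ij}f\|^2=D_\xi(\alpha,\beta)\,\|f\|^2,\qquad
D_\xi(\alpha,\beta):=\tfrac12\bigl(c(\alpha)+c(\beta)-c(\xi)\bigr).
\end{equation}

\subsection{The inequality}

\begin{Lem}\label{key}
If $R_\xi$ occurs in $R_\alpha\otimes R_\beta^*$, then
\[
D_\xi(\alpha,\beta)\ \geq\ \sum_{k=1}^r\alpha_k\beta_{r+1-k}\ \geq\ \max\{0,\ \ell(\alpha)+\ell(\beta)-r\}.
\]
The first inequality is an equality exactly when $\xi=[\alpha,\beta]$, and then $R_\xi$ occurs once. In particular, $D_\xi(\alpha,\beta)=0$ if and only if $(\alpha,\beta)$ is admissible and $\xi=[\alpha,\beta]$.
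\end{Lem}

\begin{proof}
The highest weight $\lambda=[\alpha,\beta]$ of the tensor product has multiplicity one, and
\[
c(\lambda)=c(\alpha)+c(\beta)-2\sum_k\alpha_k\beta_{r+1-k}.
\]
If $\xi\neq\lambda$, then $\lambda-\xi$ is a nonempty sum of positive roots, so $c(\lambda)-c(\xi)=(\lambda-\xi,\lambda+\xi+2\rho_r)>0$. The second inequality counts the nonzero terms of the sum, which are those with $r-\ell(\beta)<k\leq\ell(\alpha)$.
\end{proof}

\section{The Kashiwara--Vergne list and its missing $\fk$-types}\label{s-list}

\subsection{The list}

\begin{proof}[Proof of Theorem~\ref{main}(1) for $q=1$]
Let $L_\xi\subset\F$ be the space of $\gl_r$-highest weight vectors of weight $\xi$. It is a unitary module, and $\F=\bigoplus_\xi L_\xi\otimes R_\xi$. By \eqref{cauchy}, $V(\alpha,\beta)$ occurs in $L_\xi$ as often as $R_\xi$ occurs in $R_\alpha\otimes R_\beta^*$.

The bottom of any nonzero submodule of $L_\xi$ is killed by all $\Delta_{ij}$. By \eqref{norm} and Lemma~\ref{key}, its $\fk$-types are $V(a,b)$ with $(a,b)$ admissible and $\xi=[a,b]$. So $L_\xi=0$ unless $\xi$ has this form. If it does, the pair $(a,b)$ is unique, $V(a,b)$ occurs exactly once in $L_\xi$, and it is the bottom of every nonzero submodule. A submodule and its orthogonal complement cannot both contain it. Hence $L_\xi$ is irreducible and equals $L(a,b)$.
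\end{proof}

\subsection{The missing types}
Here $q$ is again arbitrary. Fix an admissible pair $(a,b)$ and put $\xi=[a,b]$, so that $c(\xi)=c(a)+c(b)$. Lemma~\ref{key} shows that if the $\fk$-types of a module are given by \eqref{types}, then
\begin{equation}\label{only}
\text{its only $\fk$-type with $D_\xi=0$ is $V(a,b)$, which occurs once.}
\end{equation}

\begin{Prop}\label{missing}
If the $\fk$-types of $L(a,b)$ are given by \eqref{types}, then Theorem~\ref{main}(2) holds for $(a,b)$.
\end{Prop}

\begin{proof}
Write $M=M(a,b)$ and $L=L(a,b)=M/J$. Since $J$ misses the bottom of $M$, we have $J\subset\fp M$. The surjection $\fp\otimes M\to\fp M$ induces a surjection
\[
\fp\otimes L\longrightarrow\fp M/\fp J\ \supset\ J/\fp J .
\]
By Pieri's rule, a $\fk$-type $V(\alpha,\beta)$ of $J/\fp J$ therefore arises from a $\fk$-type $V(\alpha',\beta')$ of $L$ by adding a box to some row $i$ of $\alpha'$ and to some row $j$ of $\beta'$. By Lemmas~\ref{gens} and~\ref{link}, $D_\xi(\alpha,\beta)=0$.

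The new box increases $c(\alpha')$ by $2(\alpha'_i+1-i)+r$. Moreover $\alpha'_i+1-i\geq-\ell(\alpha')$, with equality only if $i=\ell(\alpha')+1$. The same holds for $\beta'$. Putting $t=\ell(\alpha')+\ell(\beta')-r$ and using Lemma~\ref{key}, we get
\[
0=D_\xi(\alpha',\beta')+(\alpha'_i+1-i)+(\beta'_j+1-j)+r\ \geq\ D_\xi(\alpha',\beta')-t\ \geq\ 0 .
\]
So equality holds throughout. Thus both boxes begin new rows, $t\geq0$, $\xi=[\alpha',\beta']$, and each of the $t$ nonzero products $\alpha'_k\beta'_{r+1-k}$ equals $1$. Consequently $\xi$ consists of the first $\ell(\alpha')-t$ parts of $\alpha'$, then $t$ zeros, and then the negatives of the first $\ell(\beta')-t$ parts of $\beta'$ in reverse order. In other words,
\[
\alpha'=(a,1^t),\qquad\beta'=(b,1^t),\qquad t=s-1,\qquad(\alpha,\beta)=(a^+,b^+).
\]
This $V(\alpha',\beta')$ occurs once in $L$, and Pieri's rule is multiplicity free. Hence $J/\fp J$ is either zero or a single copy of $V(a^+,b^+)$.

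If $\ell(a^+)>m$ or $\ell(b^+)>n$, there is no such $\fk$-type, and $J=0$ by Lemma~\ref{gens}. Otherwise $V(a^+,b^+)$ occurs in $M$ in order $s$. This follows from (B) and Pieri's rule, since $S^s(\C^{m*}\otimes\C^n)$ contains $\bigwedge^s\C^{m*}\otimes\bigwedge^s\C^n$. Adding the boxes one row at a time gives
\[
D_\xi(a^+,b^+)=\sum_{u=0}^{s-1}(s-1-2u)=0,
\]
so by \eqref{only} this type does not occur in $L$. Thus $J\neq0$. The bottom of $J$ embeds in $J/\fp J$, so it is one copy of $V(a^+,b^+)$, and it generates $J$. This gives the exact sequence. Every copy of $V(a^+,b^+)$ in $M$ lies in $J$ and has the same degree, so there is only one.
\end{proof}

Theorem~\ref{main} is now proved for $q=1$.

\begin{Rem}\label{dict}
Let $m=n$. The parameters of \cite{J} are $\tilde x=\ell(a)$, $\tilde y=\ell(b)$, $\lambda_\beta=-r-a_1-b_1$ and $\zeta=|a|-|b|$. The two $su(n)$-weights there are $a$ and $b$ with their columns of length $n$ removed, and the order $i+1$ of the missing type is $s$. Part (2) says that $\fk$-types are missing exactly when
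\[
r<n+\min\{\ell(a),\ell(b)\}.
\]
In particular none are missing if $\ell(a)=n$ or $\ell(b)=n$. The quotients of generalized Verma modules written in \cite{J} are our cokernels.

Two summands agree on $su(n,n)$ exactly when their highest weights differ by a multiple of $(1,\dots,1)$, that is, when they are $L(a,b)$ and $L(a+(k^n),b-(k^n))$ for some $k\in\Z$. Such coincidences begin at $r=n$ (rather than $2n$, as stated in \cite[\S4.8]{J}), with $((1^n),\emptyset)$ and $(\emptyset,(1^n))$.
\end{Rem}

\begin{Rem}
Let $\delta_k$ be the minor of $x$ on the first $k$ rows and first $k$ columns, and $\tilde\delta_k$ the minor of $y$ on the first $k$ rows and last $k$ columns. Then $\prod_k\delta_k^{a_k-a_{k+1}}\prod_k\tilde\delta_k^{\,b_k-b_{k+1}}$ is a highest weight vector for $\fk\oplus\gl_r$ of weight $(\Lambda(a,b),[a,b])$. By multiplicity one it is the highest weight vector of $L_{[a,b]}$.
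\end{Rem}

\section{The $q$-harmonic representation and the $q$-minors}\label{s-q}

\subsection{The oscillators}
Put $[u]=(q^u-q^{-u})/(q-q^{-1})$. Let $W$ have a basis $v_u$, $u\in\Z_{\geq0}^N$, where $v_u$ has weight $(-1-u_1,\dots,-1-u_m;u_{m+1},\dots,u_N)$. Set $B_pv_u=[u_p]v_{u-\varepsilon_p}$ and $B_p^\dagger v_u=v_{u+\varepsilon_p}$, and let
\[
(E_p,F_p)=\begin{cases}
(B_pB_{p+1}^\dagger,\ B_p^\dagger B_{p+1})&p<m,\\
(-B_mB_{m+1},\ B_m^\dagger B_{m+1}^\dagger)&p=m,\\
(B_p^\dagger B_{p+1},\ B_pB_{p+1}^\dagger)&p>m.
\end{cases}
\]
This is a $\U$-module. Indeed, the commutators $[E_p,F_p]$ are given by $[u][v+1]-[u+1][v]=[u-v]$ for integers $u,v$, and $E_p$ visibly commutes with $F_{p'}$ for $p\neq p'$. Adjacent generators share one oscillator, so the Serre relations reduce to $[u+1]+[u-1]=[2][u]$.

The $q$-Fock space is $\F^{(q)}=W^{\otimes r}$. This is the module of \cite{J}, with the first $m$ oscillators numbered backwards. Counting monomials, we see that
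\begin{equation}\label{samech}
\ch\F^{(q)}=\ch\F .
\end{equation}

\subsection{Unitarity}
Let $\sigma_m=-1$ and $\sigma_p=1$ for $p\neq m$. A module is unitarizable if it has an inner product with orthogonal weight spaces and $E_p^*=\sigma_pF_p$.

\begin{Lem}\label{unit}
If $q>0$, then $\F^{(q)}$ is unitarizable.
\end{Lem}

\begin{proof}
Make the $v_u$ orthogonal, with $\|v_u\|^2=\prod_p[u_p]!$. Then $B_p^*=B_p^\dagger$, so $W$ is unitarizable. In any module, multiplying the inner product on each weight space $\mu$ by $q^{(\mu,\mu+2\rho_N)/2}$ turns the condition $E_p^*=\sigma_pF_p$ into $E_p^*=\sigma_pF_pK_p$. The latter condition passes to tensor products, because the coproduct of $F_pK_p$ is $F_pK_p\otimes1+K_p\otimes F_pK_p$. So we rescale on $W$, take the tensor power, and scale back.
\end{proof}

\subsection{Prime ideals}\label{s-prime}
Let $A$ be the algebra of $m\times n$ quantum matrices, a polynomial ring if $q=1$. It is a domain, being an iterated Ore extension. We recall from \cite{NYM} that it is a module algebra over $\U_q(\gl_m)\otimes\U_q(\gl_n)$ and that it satisfies Cauchy's formula
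\[
A=\bigoplus_{\ell(\gamma)\leq\min\{m,n\}}A_\gamma .
\]
Here $A_\gamma$ is irreducible of highest weight $(\gamma,\gamma)$, and $A_{(1^k)}$ is spanned by the quantum minors of size $k$. A product of highest weight vectors of $A_\gamma$ and $A_{\gamma'}$ is a highest weight vector of $A_{\gamma+\gamma'}$, and is nonzero because $A$ is a domain.

\begin{proof}[Proof of Theorem~\ref{prime}]
We may assume $r<\min\{m,n\}$. Let $I$ be the ideal. It is a quotient of the module $A\otimes A_{(1^{r+1})}\otimes A$, so all its constituents $A_\gamma$ have $\ell(\gamma)>r$. Conversely, if $\ell(\gamma)>r$, the highest weight vector of $A_\gamma$ has a minor of size $\ell(\gamma)$ as a factor, and this minor lies in $I$ by Laplace expansion. Therefore $I=\bigoplus_{\ell(\gamma)>r}A_\gamma$.

Suppose that $fg=0$ with $f,g\neq0$ in $A/I$. Taking leading components for a lexicographic order on the weights, we may assume that $f$ and $g$ are weight vectors. Among such pairs of the same two polynomial degrees, choose one for which the sum of the weights is maximal. Let $E$ be any raising generator, and let $u,v$ be maximal with $E^uf\neq0$ and $E^vg\neq0$. By the $q$-binomial Leibniz rule, $0=E^{u+v}(fg)$ is a nonzero multiple of $(E^uf)(E^vg)$. Maximality forces $u=v=0$. So $f$ and $g$ are the images of highest weight vectors of some $A_\gamma$ and $A_{\gamma'}$ with $\ell(\gamma),\ell(\gamma')\leq r$. Their product in $A$ is a nonzero element of $A_{\gamma+\gamma'}$. It is not in $I$, since $\ell(\gamma+\gamma')\leq r$. This is a contradiction.
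\end{proof}

\section{Decomposing the $q$-Fock spaces}\label{s-dec}

\begin{proof}[Proof of Theorem~\ref{main} for $q\neq1$]
Let $O$ be a linkage class and $Z=\F^{(q)}[O]$. By \eqref{samech} and Lemma~\ref{blocks}, $\ch Z=\ch\F[O]$. The classical case and Lemma~\ref{link} show that $Z=0$ unless $O$ contains the weight of an admissible pair $(a,b)$, and that this pair is then unique. In that case put $d=\dim R_{[a,b]}$. By (A), the multiplicities of the $\fk$-types of $Z$ are $d$ times those in \eqref{types}.

Every $\fk$-type in the bottom of a nonzero subquotient of $Z$ is linked to $(a,b)$. By Lemma~\ref{link} and \eqref{only}, it is $V(a,b)$. In particular, the bottom $Z_0$ of $Z$ consists of the $d$ copies of $V(a,b)$. The quotient $Z/\U Z_0$ contains no copy of $V(a,b)$, so it is zero. Each irreducible summand of $Z_0$ generates a quotient of $M(a,b)$. This quotient is irreducible, because each of its nonzero submodules contains its only copy of $V(a,b)$.

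Thus $Z$ is a sum of copies of $L(a,b)$, and hence a direct sum of $d$ copies. Dividing the multiplicities of $\fk$-types by $d$ gives \eqref{types}. Together with Lemma~\ref{unit} this proves (1), and Proposition~\ref{missing} gives (2).
\end{proof}

\end{document}
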